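\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title[Shimura curves and the Schottky form]{Explicit Shimura curves in genus~4 from the weight of the Schottky form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
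Grushevsky and M\"oller wrote down period matrices for infinitely many Shimura curves generically contained in the genus four Jacobian locus. We give a short proof of their theorem that needs no family of curves and no period integrals. The abelian fourfolds in question have an automorphism whose determinant is a primitive cube root of unity, and this forces the Schottky form, of weight~$8$, to vanish. A congruence modulo~$3$ then rules out products, and makes the dense set of parameters in the theorem explicit.
\end{abstract}

\maketitle

\section*{Introduction}
Oort expects that for large $g$ no positive-dimensional Shimura subvariety of $\cA_g$ is generically contained in the locus $\cJ_g$ of Jacobians of smooth curves. We refer to \cite{MO} for the background, and to \cite{LZ} for some of the non-existence results. In low genus such subvarieties do exist, and most known examples come from families of Galois covers.

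In genus four there are infinitely many Shimura curves of this kind, and Grushevsky and M\"oller \cite{GM} found their period matrices. The purpose of this note is to give a short proof of their main theorem, in the following more precise form.

\begin{Thm}\label{thm:main}
Let $z=(z_1,z_2)$ belong to the dense subset $\Sigma$ of the complex $2$-ball defined in Section~\ref{sec:CM}. With $B$ as in \eqref{eq:B} and $Z_1^{(3)},Z_2^{(3)}$ as in Proposition~\ref{prop:periods}, the matrices
$$
\Pi(\tau,z)=\begin{pmatrix}3\tau&0&3\tau+3&0\\ 0&Z_1^{(3)}(z)&0&Z_2^{(3)}(z)\end{pmatrix}B^{-1},\qquad \tau\in\HH,
$$
are the period matrices of a Shimura curve generically contained in~$\cJ_4$. In fact $\Pi(\tau,z)$ is the period matrix of a smooth curve whenever $\tau\notin\QQ(\sqrt{-3})$.
\end{Thm}

The matrix $B$ and the coordinates $\tau,z_1,z_2$ are those of \cite{GM}, and $\Sigma$ contains the parameter of the Shimura--Teichm\"uller curve of \cite{Mo}. The expanded entries of $Z_1^{(3)},Z_2^{(3)}$ printed in \cite[Proposition~7]{GM} need correction, since as they stand they violate Riemann's relations. We use the corrected matrices, and compare the two in Section~\ref{sec:compare}.

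The proof in \cite{GM} starts from Pirola's study \cite{Pi} of the Prym map for cyclic triple covers of elliptic curves. It then computes the periods of $y^6=x(x+1)(x-t)$ from explicit cycles, and fits Shimura's construction \cite{Sh} to the result. Frediani, Penegini and Porru \cite{FPP} showed independently, by a dimension count, that Pirola's covers fill out a Shimura threefold. Frediani, Ghigi and Spelta \cite{FGS} extended the statement about the fibers of the Prym map to other families. These two approaches are not aimed at period matrices.

We start instead from the matrices. In a suitable symplectic basis they visibly have an automorphism of order three, and the Schottky form vanishes on them for the same familiar reason that the Eisenstein series $E_4$ vanishes at $e^{2\pi i/3}$. Our description of the matrices by eigenspaces is the standard one underlying \cite{Sh}, and our basis was read off from the formulas of \cite{GM}. Apart from Riemann's relations we use three classical results, stated where they are needed: the Schottky--Igusa theorem, the description of the closure of $\cJ_g$, and the unique factorization of principal polarizations. Remark~\ref{rem:torelli} shows that Torelli's theorem can replace the first of these.

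\subsection*{Notation}
We write $\HH_g$ for the Siegel upper half-space, $\HH=\HH_1$, and $\cA_g=\Sp(2g,\ZZ)\backslash\HH_g$ for the moduli space of principally polarized abelian varieties (ppav). A subvariety is \emph{generically contained} in $\cJ_g$ if it lies in the closure $\ol{\cJ_g}\subset\cA_g$ and meets~$\cJ_g$. Let $G\subset\Sp_{2g}$ be a $\QQ$-subgroup, and suppose that an orbit of $G(\RR)$ in $\HH_g$ is a complex curve, with point stabilizers maximal compact in $G(\RR)$. As in \cite{GM}, the image of this orbit in $\cA_g$ is called a \emph{Kuga curve}, and a \emph{Shimura curve} if it contains a CM point.

We put $\zeta=e^{2\pi i/12}$, $\rho=\zeta^4$, $K=\QQ(\rho)$ and $E_\tau=\CC/(\ZZ\tau+\ZZ)$. The unit ball in $\CC^2$ is denoted by $\BB$.

\medskip
Section~\ref{sec:periods} describes the period matrices and Section~\ref{sec:schottky} places them in $\ol{\cJ_4}$. Section~\ref{sec:CM} completes the proof. Section~\ref{sec:compare} is the comparison with \cite{GM}, and is not used in the proof.

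\section{Period matrices with an automorphism of order three}\label{sec:periods}

Let $\Lambda=\ZZ^8$, with standard basis $e_1,\dots,e_8$ and symplectic form $\langle u,v\rangle=u^TJv$, where $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$. We work in the symplectic basis
$$
(\alpha_0,\alpha_1,\alpha_2,\gamma\mid\beta_0,\beta_1,\beta_2,\delta)
=(e_2,\,e_1,\,e_8-e_4,\,e_3\mid e_6,\,e_5,\,-e_8,\,e_7).
$$
Define an element $\sigma\in\Sp(8,\ZZ)$ of order three by
$$
\alpha_k\mapsto\alpha_{k+1},\qquad \beta_k\mapsto\beta_{k+1}\quad(k\in\ZZ/3),\qquad
\gamma\mapsto\delta\mapsto-\gamma-\delta .
$$
The base change in Theorem~\ref{thm:main} is
\begin{equation}\label{eq:B}
B=\left(\begin{smallmatrix*}[r]
1&\ \ 0&-1&-1&1&\ \ 0&\ \ 1&-2\\
1&0&1&2&1&0&0&1\\
0&1&0&0&0&0&0&0\\
-1&0&0&1&-1&0&1&-1\\
0&0&0&1&1&0&0&0\\
0&0&0&1&1&0&1&0\\
0&0&0&0&0&1&0&0\\
1&0&0&1&0&0&0&1
\end{smallmatrix*}\right).
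\end{equation}
On $\CC^3$ we use two systems of linear coordinates, $(x,y,w)$ and $t=(t_1,t_2,t_3)$, always related by
\begin{equation}\label{eq:coord}
\sqrt3\,(x+y)=\bar\zeta\,(t_1+t_3),\quad \sqrt3\,(x+2y)=\rho t_1-t_3,\quad w=3^{-1/4}t_2 .
\end{equation}

\begin{Prop}\label{prop:periods}
Put
$$
R(t)=\bigl(w,\ (1-\rho)x,\ 3x-3\bar\rho y\ \big|\ \rho w,\ (\rho-\bar\rho)x+(1-\bar\rho)y,\ -3\rho x\bigr),
$$
and let $(Z_1^{(3)}(z)\,|\,Z_2^{(3)}(z))$ be the $3\times6$ matrix with rows
$$
R(z_1,z_2,1),\qquad \ol{R(1,0,\bar z_1)},\qquad \ol{R(0,1,\bar z_2)} .
$$
Then for every $(\tau,z)\in\HH\times\BB$ the matrix $\Pi(\tau,z)$ is the period matrix of a ppav $A_{\tau,z}$. The map $\sigma$ is an automorphism of $A_{\tau,z}$, with eigenvalues $1,\rho,\bar\rho,\bar\rho$ on holomorphic one-forms.
\end{Prop}

\begin{proof}
We view row vectors $r,s\in\CC^8$ as linear forms on $\Lambda$, and put $Q(r,s)=rJs^T$ and $H(r,s)=-iQ(r,\bar s)$. Thus
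$$
H(r,r)=2\im\Bigl(\sum_k r(\alpha_k)\ol{r(\beta_k)}+r(\gamma)\ol{r(\delta)}\Bigr).
$$
Riemann's relations require the row space $W$ of $\Pi(\tau,z)$ to be four-dimensional, isotropic for $Q$ and positive for $H$. When they hold, $W$ is the space of holomorphic one-forms.

The eigenspaces $V_1$ and $V_\rho$ of $\sigma$ on row vectors consist, respectively, of the forms
\begin{align*}
\omega(p,q)&:\quad \alpha_k\mapsto p,\quad \beta_k\mapsto q,\quad \gamma\mapsto0,\quad\delta\mapsto0,\\
\eta(t)&:\quad \alpha_k\mapsto\rho^kx,\quad \beta_k\mapsto\rho^ky,\quad \gamma\mapsto w,\quad \delta\mapsto\rho w,
\end{align*}
and $V_{\bar\rho}=\ol{V_\rho}$. In the standard basis these forms are
\begin{align*}
\omega(p,q)&=(p,\ p,\ 0,\ -p-q\mid q,\ q,\ 0,\ -q),\\
\eta(t)&=(\rho x,\ x,\ w,\ -\bar\rho(x+y)\mid\rho y,\ y,\ \rho w,\ -\bar\rho y).
\end{align*}
Hence $\omega(\tau,1)B=(3\tau,0,0,0\mid3\tau+3,0,0,0)$, while $\eta(t)B$ is $R(t)$ with zeros inserted in positions $1$ and $5$. So the rows of $\Pi(\tau,z)$ are
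$$
\omega(\tau,1),\qquad \eta_z:=\eta(z_1,z_2,1),\qquad \ol{\eta(1,0,\bar z_1)},\qquad\ol{\eta(0,1,\bar z_2)} .
$$

On $V_1$ and $V_\rho$ we have
\begin{equation}\label{eq:H}
\begin{aligned}
H(\omega,\omega)&=6\im(p\bar q),\\
H(\eta,\eta)&=6\im(x\bar y)-\sqrt3\,|w|^2=|t_3|^2-|t_1|^2-|t_2|^2 .
\end{aligned}
\end{equation}
For the last equality, note that $3\im(x\bar y)$ is the imaginary part of $3(x+y)\ol{(x+2y)}=-(t_1+t_3)(\zeta\bar t_1+\bar\zeta\bar t_3)$. It follows that $\eta_z$ is positive, and that its orthogonal complement $\eta_z^\perp$ in $V_\rho$ is a negative plane, spanned by $\eta(1,0,\bar z_1)$ and $\eta(0,1,\bar z_2)$. Therefore
\begin{equation}\label{eq:W}
W=\CC\,\omega(\tau,1)\ \oplus\ \CC\,\eta_z\ \oplus\ \ol{\eta_z^\perp}\ \subset\ V_1\oplus V_\rho\oplus V_{\bar\rho}.
\end{equation}
The eigenspaces are $H$-orthogonal and $H(\bar r,\bar r)=-H(r,r)$, so $W$ is positive. The alternating form $Q$ pairs $V_\lambda$ only with $V_{\bar\lambda}$, and $Q(\eta_z,\bar s)=iH(\eta_z,s)=0$ for $s\in\eta_z^\perp$, so $W$ is isotropic. The claim about $\sigma$ is read off from \eqref{eq:W}.
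\end{proof}

\section{The vanishing of the Schottky form}\label{sec:schottky}

The Schottky--Igusa theorem \cite{Ig,Fr} states that $\ol{\cJ_4}$ is the zero locus in $\cA_4$ of a Siegel modular form $F$ of weight~$8$ for the full group $\Sp(8,\ZZ)$. We need no formula for $F$.

\begin{Prop}\label{prop:schottky}
For every $(\tau,z)\in\HH\times\BB$ the ppav $A_{\tau,z}$ lies in $\ol{\cJ_4}$.
\end{Prop}

\begin{proof}
By row operations bring $\Pi(\tau,z)$ to the form $(\Omega\,|\,I)$ with $\Omega\in\HH_4$. By Proposition~\ref{prop:periods} we have $(\Omega\,|\,I)\,\sigma=N(\Omega\,|\,I)$ for a matrix $N$ of determinant $1\cdot\rho\cdot\bar\rho^{\,2}=\bar\rho$. Writing $\sigma^T=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and transposing, we get $a\Omega+b=\Omega N^T$ and $c\Omega+d=N^T$. Thus $\sigma^T$ fixes $\Omega$, and
$$
F(\Omega)=\det(c\Omega+d)^8\,F(\Omega)=\rho\,F(\Omega).
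$$
Hence $F(\Omega)=0$.
\end{proof}

\begin{Rem}\label{rem:torelli}
Here is a second proof, which avoids $F$ and identifies the curves. It is the dimension count of \cite{FPP}, applied to a surface on which $\sigma$ can be seen. Attach three handles to the torus $E_\rho$, at places permuted cyclically by multiplication by $\rho$. The resulting genus four surface has a rotation of order three, which acts on homology as $\sigma$, with $\alpha_k,\beta_k$ on the $k$-th handle and $\gamma,\delta$ on the torus. Orientations are chosen so that $\beta_k\cdot\alpha_k=\delta\cdot\gamma=1$. The quotient is a torus with three branch points, so these are Pirola's covers.

Pulling back complex structures gives a holomorphic period map from the three-dimensional Teichm\"uller space $\mathcal T_{1,3}$ to the fixed locus of $\sigma$ in $\HH_4$. Its fibers are countable by Torelli's theorem. By the signatures in \eqref{eq:H}, every $\sigma$-invariant $W$ satisfying Riemann's relations has the form \eqref{eq:W}, so the fixed locus is the connected threefold $\HH\times\BB$. The analytic subset lying over $\ol{\cJ_4}$ therefore contains a nonempty open set, and is all of $\HH\times\BB$.
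\end{Rem}

\section{Families whose fixed part has complex multiplication}\label{sec:CM}

Setting $t=(z_1,z_2,1)$ in \eqref{eq:coord} identifies $\BB$ with an open subset of the projective plane with coordinates $(x:y:w)$. Let
$$
\Sigma=\bigl\{(x:y:w)\in\BB\ :\ x,y,w\in\ZZ[\rho],\ \ w\not\equiv0\bmod(1-\rho)\bigr\}.
$$
This set is dense in $\BB$, as one sees by letting $w$ run through the powers of~$2$.

The block form of $\Pi(\tau,z)B$ gives an isogeny $E_\tau\times P_z\to A_{\tau,z}$, where $P_z$ has period matrix $(Z_1^{(3)}(z)\,|\,Z_2^{(3)}(z))$. The lattice of the first factor, spanned by columns $1$ and $5$ of $B$, is the invariant lattice $\Lambda^\sigma=\ZZ\sum\alpha_k\oplus\ZZ\sum\beta_k$. If $z\in\Sigma$, the line $\CC\eta_z$ is defined over~$K$, and hence so is $\ol{\eta_z^\perp}=\{s\in V_{\bar\rho}:Q(\eta_z,s)=0\}$. After row operations the lattice of $P_z$ thus lies in $K^3$, and is commensurable with $\ZZ[\rho]^3$. So
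\begin{equation}\label{eq:isog}
A_{\tau,z}\ \text{ is isogenous to }\ E_\tau\times E_\rho^3\qquad\text{for } z\in\Sigma .
\end{equation}

\begin{Prop}\label{prop:indec}
If $z\in\Sigma$ and $\tau\notin K$, then $A_{\tau,z}$ is not a product of two ppav of positive dimension.
\end{Prop}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G=\SL(\Lambda^\sigma\otimes\QQ)\cong\SL_2$, embedded in $\Sp_8$ by acting trivially on the orthogonal complement of $\Lambda^\sigma$. The group $G(\RR)$ fixes $V_\rho$ and $V_{\bar\rho}$ pointwise, and acts on $V_1$ by the standard representation. By \eqref{eq:W} it fixes $z$ and moves $\tau$ by M\"obius transformations. For fixed $z$ the family $A_{\tau,z}$ is therefore an orbit with stabilizers conjugate to $\SO(2)$, and defines a Kuga curve. If $z\in\Sigma$, then $\tau=\rho$ is a CM point by \eqref{eq:isog}, so this is a Shimura curve.

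The curve lies in $\ol{\cJ_4}$ by Proposition~\ref{prop:schottky}. Every point of $\ol{\cJ_g}$ is, as a ppav, a product of Jacobians of smooth curves \cite{Ho}. So Proposition~\ref{prop:indec} gives $A_{\tau,z}\in\cJ_4$ for all $\tau\notin K$.
\end{proof}

The union of these curves is dense in the three-dimensional image of $\HH\times\BB$ in $\cA_4$, so infinitely many of them are distinct.

\begin{proof}[Proof of Proposition~\ref{prop:indec}]
A ppav is the product of a uniquely determined set of indecomposable principally polarized subvarieties, one for each irreducible component of its theta divisor (see \cite[Section~4.3]{BL}). In particular $\sigma$ permutes these factors of $A=A_{\tau,z}$.

Let $E\cong E_\tau$ be the elliptic curve in $A$ with lattice $\Lambda^\sigma$. Since $\tau\notin K$, we have $\Hom(E,A/E)=0$ by \eqref{eq:isog}. The projections onto the factors therefore preserve $E$, so $E$ lies in one factor $A'$. Then $\sigma$ preserves $A'$, and also the product $A''$ of the other factors. Let $\Lambda=\Lambda'\oplus\Lambda''$ be the corresponding splitting, and suppose that $h=\dim A''>0$.

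As $\Lambda^\sigma\subset\Lambda'$, the operator $1+\sigma+\sigma^2$ kills $\Lambda''$. Thus $\Lambda''\cong\ZZ[\rho]^h$, and every $v\in\Lambda''$ can be written as
$$
v=(1-\sigma)u+m\gamma+n\delta,\qquad u\in\textstyle\sum_k(\ZZ\alpha_k+\ZZ\beta_k),\quad m,n\in\ZZ .
$$
We have $\gamma-\delta=(1-\sigma)\gamma$ and $3\gamma=(1-\sigma)(2\gamma+\delta)$. So the kernel of the map $\Lambda''\to\ZZ/3$, $v\mapsto m+n$, is contained in $\Lambda''\cap(1-\sigma)\Lambda=(1-\sigma)\Lambda''$, which has index $3^h$ in $\Lambda''$. Hence $h=1$, and a generator $v$ of the $\ZZ[\rho]$-module $\Lambda''$ has $m+n\not\equiv0\bmod3$.

Let $\eta$ be a multiple of $\eta_z$ whose coordinates $x,y,w$ are as in the definition of $\Sigma$. Then
\begin{align*}
\eta(v)&=(1-\rho)\eta(u)+(m+n\rho)w\equiv(m+n)w\not\equiv0 \pmod{1-\rho},\\
\langle v,\sigma v\rangle&=3\langle u,\sigma u\rangle+m^2-mn+n^2\equiv(m+n)^2\equiv1\pmod 3 .
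\end{align*}
By the first line, $\eta$ restricts to a nonzero holomorphic form on the elliptic curve $A''$. By the second, the basis $v,\sigma v$ of the unimodular lattice $\Lambda''$ has $\langle v,\sigma v\rangle=+1$. Riemann's inequality on $A''$ now gives
$$
0<\im\bigl(\eta(v)\,\ol{\eta(\sigma v)}\bigr)=|\eta(v)|^2\im\bar\rho ,
$$
which is false.
\end{proof}

\section{Comparison with the formulas of Grushevsky and M\"oller}\label{sec:compare}

We check that $\Pi(\tau,z)$ is the family constructed in \cite[Section~3]{GM}, with the same parameters. All references are to the arXiv version. Let $b_1,\dots,b_8$ be the columns of $B$. In \cite{GM} the threefolds are given, up to a constant row operation that does not change them, by a matrix $(Z_1^{(S)}\,|\,Z_2^{(S)})$ of periods over the cycles
$$
u_1=b_2,\qquad u_2=b_3+b_7,\qquad u_3=2b_4+b_7-b_8,\qquad u_{3+k}=\sigma u_k .
$$
The formula for $R(t)$ and \eqref{eq:coord} give $\eta(u_1)=3^{-1/4}t_2$ and
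\begin{align*}
\eta(u_2)&=(1-\bar\rho)(x+y)=t_1+t_3,\\
\eta(u_3)&=3\eta(u_2)+i\sqrt3\,(x+2y)=(3-\zeta)t_1+(3-i)t_3 .
\end{align*}
So the periods of the last three rows of $\Pi(\tau,z)$ over $u_1,u_2,u_3$ are
$$
\begin{pmatrix}
3^{-1/4}z_2& z_1+1&(3-\zeta)z_1+3-i\\
0&z_1+1&(3+i)z_1+3-\zeta^{-1}\\
3^{-1/4}&z_2&(3+i)z_2
\end{pmatrix},
$$
and those over $u_4,u_5,u_6$ are obtained by multiplying on the left by $\diag(\rho,\bar\rho,\bar\rho)$. This agrees with $(Z_1^{(S)}\,|\,Z_2^{(S)})$, except that in the second row $(3+i)z_1$ is printed there as $(3-i)(z_1+1)$. There is no freedom in this correction, since by \eqref{eq:W} the first row determines the span of the other two.

The expanded entries in \cite[Proposition~7]{GM} contain further misprints. They also still refer to the cycles $u_k$, whereas multiplication by $B^{-1}$ requires periods over the $b_j$. If they are inserted literally, the value of $Q$ on the second and third rows of the $4\times8$ matrix is a polynomial in $z$ in which $z_1^2$ has coefficient $6\zeta^2(3-\zeta)\ne0$. Riemann's relations then fail outside a conic. The matrix of Proposition~\ref{prop:periods} is the corrected $(Z_1^{(S)}\,|\,Z_2^{(S)})$, rewritten in terms of the $b_j$.

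Finally, the point
$$
z_1=\tfrac12(-2\zeta^3+\zeta^2+\zeta-3),\qquad z_2=\tfrac12\,3^{-1/4}(\zeta^3-2\zeta^2+1)
$$
singled out in \cite{GM} is $(x:y:w)=(1:\bar\rho:-\rho)$, which lies in $\Sigma$. For these $x,y,w$ the rows $\omega(\tau,1)$ and $\eta$ are the first two rows of the period matrix of the Shimura--Teichm\"uller curve in \cite[Proposition~6]{GM}.

\end{document}
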